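\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{SA}{Standing Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\of}{[\hspace{-0.06cm}[}
\newcommand{\gs}{]\hspace{-0.06cm}]}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\bH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathsf T}
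\newcommand{\1}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}

\title[Martingale Property without Uniqueness]{Martingale Property and Semimartingale Problems without Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{strict local martingale, semimartingale problem, extremal solution, local uniqueness, Girsanov's theorem, explosion}

\begin{document}

\begin{abstract}
If a non-negative local martingale is a true martingale, then the semimartingale problem obtained from it by Girsanov's formula has a solution. The known converses assume uniqueness. We prove a converse which does not, for Hilbert-space-valued drivers with jumps. Characteristics are only determined up to null sets, and we show that all versions of the modified problem are solvable if and only if there is a locally absolutely continuous solution. For extremal laws, one version decides the martingale property, and this extends to explosive drivers. We also determine exactly the laws for which solvability characterizes the martingale property. As a case study we show that, on the Skorokhod space, extremality, uniqueness and local uniqueness are the same property up to the choice of a version.
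\end{abstract}

\maketitle

\section{Solvability or Strict Local Martingale}

\subsection{Introduction}
Let $Z$ be a non-negative local martingale under a probability measure $P$, and let $X$ be a semimartingale. Girsanov's formula turns the characteristics of $X$ into a modified triplet. If $Z$ is a true martingale, it is the density process of a measure under which $X$ has this triplet, so that the modified semimartingale problem (SMP) is solvable. One would like to reverse this implication, because solvability can be studied without computing $E[Z_t]$.

For one-dimensional diffusions this programme was completed by Mijatovi\'c and Urusov \cite{MU}. Jump-diffusions are treated in \cite{CFY}, and recent criteria for well-posed multidimensional diffusions are given in \cite{BX}. Criens and Glau \cite{CG16} consider Hilbert-space-valued semimartingales on stochastic intervals. Their Theorem~3.1 states that, on a full filtered space, the martingale property implies that the modified SMP has a solution. Their converses, Proposition~3.4 and Corollary~3.20, require uniqueness for a sequence of stopped problems. This is a variant of the local uniqueness used in \cite{JM,JS}. In finite dimensions it was weakened in \cite{CG18} to uniqueness of the dominated law. There are also characterizations without uniqueness, cf.\ \cite{Ruf} and Theorem~2.4 in \cite{CG18}. These refer to one particular measure, which is constructed from $P$ and $Z$. They draw no conclusion from the existence of some solution.

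Two examples show that an unqualified converse is false. Ruf \cite[Section~4]{Ruf} gives a strict local martingale on the Wiener space whose modified SMP has a solution. This solution lives on a Wiener null set, on which the diffusion coefficient has been set to zero. Schachermayer \cite{Sch} constructs a process with an equivalent martingale measure but no minimal one, cf.\ also \cite{DS98}. Here a modified SMP has a solution equivalent to $P$, but its density is not $Z$.

We show that these are the only two obstructions. The starting point is that Girsanov's formula defines the modified triplet only up to $P$-null sets, while solvability depends on the version. Our contributions are as follows.

Firstly, we prove a duality between versions and absolutely continuous solutions, cf.\ Theorem~\ref{thm:dual}. It needs no assumption on the law or on the filtered space. For a non-explosive driver on a full space it shows that every version of the modified SMP is solvable if and only if there is a solution $Q\ll_{\mathrm{loc}}P$. This is the exact converse to the existence statement in Theorem~3.1 of \cite{CG16}.

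Secondly, we assume that $P$ is an extremal solution of its own SMP. Then the modified triplet has a version such that
\[
Z \text{ is a martingale}\quad\Longleftrightarrow\quad\text{the modified SMP has a solution},
\]
cf.\ Theorem~\ref{thm:main}, which also covers explosive drivers and uniform integrability. Extremality is a property of $P$ alone and allows infinitely many solutions. On a separable probability space it can always be achieved by adding coordinates to the driver.

Thirdly, we characterize the laws $P$ for which solvability of all versions is equivalent to the martingale property for every $Z$, cf.\ Theorem~\ref{thm:sharp}. If the continuous martingale part of $X$ is a.s.\ not eventually constant, these are precisely the extremal laws.

Fourthly, we prove that a law on the Skorokhod space is extremal if and only if some version of its characteristics satisfies local uniqueness in the sense of \cite{JS}, cf.\ Theorem~\ref{thm:loc}. That uniqueness depends on the version, while extremality does not, was stressed by Criens and Urusov \cite{CU}. Our theorem shows that this is the whole difference between the two notions. As a consequence, one version serves for a large class of stochastic exponentials at once.

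Our versions come from a separation argument and are in general not explicit. The use of the Krein--\v Smulian theorem is borrowed from the proof of the fundamental theorem of asset pricing \cite{DS94}. In discrete-time finance, the idea of passing between probabilistic and pathwise dualities by selecting a set of paths appears in \cite{OW}.

Section~\ref{sec:sep} contains the separation lemma and Section~\ref{sec:setting} the setting. The first three results are proved in Section~\ref{sec:main} and the fourth in Section~\ref{sec:case}. Appendix~\ref{app} deals with martingales orthogonal to the driver.

\medskip\noindent\textbf{Notation.}
We follow \cite{JS}. Filtrations are right-continuous and are not completed. Stochastic calculus under a measure is carried out in the augmentation by that measure. Expectations without a subscript refer to $P$. We use the projection and section theorems of \cite{DM} freely.

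\subsection{A Simple Separation Lemma}\label{sec:sep}
Let $(\cG_n)_{n\in\mathbb N}$ be an increasing sequence of $\sigma$-fields on a probability space, and put $\mathbb L:=\bigcup_nL^\infty(\cG_n,P)$. For a $(\cG_n)$-martingale $D=(D_n)$ and $f\in L^\infty(\cG_n,P)$ we write $D[f]:=E[D_nf]$. This does not depend on $n$.

\begin{lemma}\label{lem:sep}
Let $\cK\subseteq\mathbb L$ be a convex cone containing $0$. Assume that, for each $n$, the a.s.\ limit of any uniformly bounded, a.s.\ convergent sequence in $\cK\cap L^\infty(\cG_n,P)$ belongs to $\cK$. Then for every $f\in\mathbb L\setminus\cK$ there is a martingale $D$ with $D[f]>0$ and $D[g]\le0$ for all $g\in\cK$.
\end{lemma}

\begin{proof}
The $(\cG_n)$-martingales form a Fr\'echet space under the increasing seminorms $E|D_n|$. The map $D\mapsto D_n$ is onto $L^1(\cG_n,P)$. Hence the dual space is $\mathbb L$, and the polars of the basic neighbourhoods of zero are the closed balls centred at zero in the spaces $L^\infty(\cG_n,P)$. By assumption, the intersection of $\cK$ with such a ball is closed in $L^2$. Being convex, it is weakly closed in $L^2$, and therefore weak$^*$ closed.

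The Krein--\v Smulian theorem \cite[IV.6.4]{Schaefer} states that a convex subset of the dual of a Fr\'echet space is weak$^*$ closed if its intersections with the polars of the neighbourhoods of zero are. So $\cK$ is weak$^*$ closed, and the Hahn--Banach theorem gives $D$.
\end{proof}

\section{Semimartingale Problems and their Versions}\label{sec:setting}

\subsection{Semimartingale Problems up to a Lifetime}
We fix a filtered space $(\Omega,\cF,(\cF_t)_{t\ge0})$. It is called \emph{full} if $\cF=\bigvee_t\cF_t$ and every consistent family of probability measures on the $\cF_t$ extends to $\cF$. The spaces of continuous and of c\`adl\`ag paths are full, cf.\ \cite[Appendix~E]{CG16}.

Let $\bH\ne\{0\}$ be a real separable Hilbert space with scalar product $\bullet$ and orthonormal basis $(e_i)$. Let $h$ be a truncation function, $\eta$ a probability measure on $\bH$, and $\partial$ a cemetery point. The \emph{driver} $X$ is an adapted process whose paths are $\bH$-valued and c\`adl\`ag before a possibly infinite time, and equal to $\partial$ from that time on. Its jump measure is $\mu$, and $X(h):=X-\sum_{s\le\cdot}(\Delta X_s-h(\Delta X_s))$.

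A \emph{triplet} $\T=(B,C,\nu)$ consists of a predictable $\bH$-valued process $B$, a predictable process $C$ with values in the nuclear operators, and a predictable random measure $\nu$ on $\R_+\times\bH$. We allow $B$ and $C$ to take the value $\partial$.

Finally, we fix increasing stopping times $\tau_n\le n$ with $\tau_n<\zeta:=\lim_m\tau_m$. We call $\zeta$ the \emph{lifetime}. The case $\tau_n=n$ is called the \emph{global case}.

\begin{definition}
A probability measure $Q$ on $(\Omega,\cF)$ \emph{solves $\T$ up to a stopping time $\rho$} if $Q\circ X_0^{-1}=\eta$ and $X^\rho$ is a $Q$-semimartingale with characteristics $(B^\rho,C^\rho,\nu^\rho)$. It is a \emph{solution} of $\T$ if it solves $\T$ up to every $\tau_n$.
\end{definition}

Whether $Q$ solves $\T$ up to $\rho$ depends only on the restriction of $Q$ to $\cF_\rho$.

\begin{remark}
In \cite{CG16} the SMP is posed on $\bigcup_n\of0,\tau_n\gs$ for an arbitrary increasing sequence with limit $\tau$. To bring it into the above form, stop $X$ and $\T$ at $\tau$, and replace $\tau_n$ by $\tau_n\wedge n$ on $\{\tau_n<\tau\}$ and by $n$ elsewhere. This does not change the set of solutions.
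\end{remark}

\begin{SA}
The measure $P$ is a solution of $\T=(B,C,\nu)$.
\end{SA}

A triplet $\T'=(B',C',\nu')$ is \emph{admissible} if $P$-a.s.\ $C'=C$ on $\of0,\zeta\of$. Its \emph{test processes} are
\begin{equation}\label{eq:test}
(X(h)-X_0-B')\bullet e_i\qquad\text{and}\qquad\1_G*\mu-\1_G*\nu',
\end{equation}
where $G\subseteq\bH$ is a Borel set bounded away from $0$. We give them the value $0$ wherever these expressions are not real numbers. They are optional and are defined without reference to a measure.

Let $\rho\le\tau_n$ be a stopping time. We call $\T'$ \emph{regular up to $\rho$} at $\omega$ if the following holds on $[0,\rho(\omega)]$:
\begin{itemize}
\item $B'$ is $\bH$-valued, right-continuous and of finite variation, with $B'_0=0$ and $\|\Delta B'\|\le\sup\|h\|$;
\item $\nu'$ charges neither $\{t=0\}$ nor $\{x=0\}$, it is finite on each set $\{\|x\|>1/k\}$, and $\nu'(\{t\}\times\bH)\le1$ for all $t$.
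\end{itemize}
If $Q$ solves $\T'$ up to $\rho$, then $\T'$ is $Q$-a.s.\ regular up to $\rho$. Moreover, for each test process $U$, the process $U^\rho$ is then a local $Q$-martingale with jumps bounded by $b:=1+2\sup\|h\|$. Define
\begin{equation}\label{eq:trunc}
s_m:=\inf(q\in\mathbb Q_+:|U_q|>m),\qquad U^{(m)}:=(-m-b)\vee U^{s_m}\wedge(m+b).
\end{equation}
Whenever $U^\rho$ is a.s.\ c\`adl\`ag, starts at $0$ and has jumps bounded by $b$, we have a.s.\ $U^{(m)}=U^{s_m}$ on $\of0,\rho\gs$, and $s_m\ge\rho$ for large $m$. In that case $U^\rho$ is a local martingale if and only if all $(U^{(m)})^\rho$ are martingales.

\begin{lemma}\label{lem:test}
Let $\T'$ be admissible, $Q\ll P$ and $Q\circ X_0^{-1}=\eta$. Assume that $\T'$ is $Q$-a.s.\ regular up to $\tau_n$, and that its test processes stopped at $\tau_n$ are local $Q$-martingales. Then $Q$ solves $\T'$ up to $\tau_n$.
\end{lemma}

\begin{proof}
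An absolutely continuous change of measure preserves the semimartingale property and the second characteristic, cf.\ \cite[Theorem~III.3.24]{JS} and \cite[Theorem~C.8]{CG16}. The other two characteristics are identified by \eqref{eq:test}, because a predictable local martingale of finite variation is constant.
\end{proof}

\subsection{Versions}
Two triplets are \emph{versions} of each other if they coincide on $\of0,\zeta\of$ outside a $P$-null set. A set $\Lambda$ is \emph{negligible} if $\Lambda=\bigcup_n\Lambda_n$ with $P$-null sets $\Lambda_n\in\cF_{\tau_n}$. Countable unions of negligible sets are negligible.

We only need versions of one special form. For a stopping time $\theta$ we put
\[
\T'[\theta]:=\Big(B'^{\,\theta}-e_1\int_{\theta\wedge\cdot}^{\cdot}\sgn\big((X_s-X_\theta)\bullet e_1\big)\,ds,\ C'^{\,\theta},\ \nu'^{\,\theta}\Big).
\]
Here the sign is $1$ if its argument is zero or undefined. The added term is adapted and Lipschitz continuous. So $\T'[\theta]$ has the path properties of genuine characteristics wherever $\T'$ has them. If $P$-a.s.\ $\theta=\infty$, then $\T'[\theta]$ is a version of $\T'$.

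\begin{lemma}\label{lem:block}
\textup{(i)} A measure $Q$ solves $\T'[\theta]$ up to $\rho$ if and only if it solves $\T'$ up to $\rho$ and $Q$-a.s.\ $\rho\le\theta$.

\textup{(ii)} For every negligible set $\Lambda$ there is a $P$-a.s.\ infinite stopping time $\theta$ such that every solution $Q$ of $\T'[\theta]$ is a solution of $\T'$ with $Q(\Lambda)=0$.
\end{lemma}

\begin{proof}
(i). Let $Q$ solve $\T'[\theta]$ up to $\rho$. On $\gs\theta,\rho\gs$ the driver has neither jumps nor a continuous martingale part. So, on $\{\theta<\rho\}$, the function $y_t=(X_{\theta+t}-X_\theta)\bullet e_1$ satisfies $y_t=-\int_0^t\sgn(y_s)\,ds$ for small $t$. This classical equation has no solution: it gives $y_t^2=-2\int_0^t|y_s|\,ds$, hence $y=0$, and then $y_t=-t$. Thus $\rho\le\theta$ a.s. The rest is clear, since the two triplets agree on $\of0,\theta\gs$.

(ii). Take $\theta(\omega):=\inf(\tau_n(\omega):\omega\in\Lambda_n)$. Then $\theta<\zeta$ on $\Lambda$, and (i) applies.
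\end{proof}

\subsection{Modified Triplets and Extremality}
From now on $Z$ is a non-negative local $P$-martingale with $Z_0=1$. We choose it adapted and with all paths right-continuous. Let $r_k:=\inf(t:Z_t<1/k)$.

\begin{definition}
A \emph{modified triplet} of $Z$ is an admissible triplet $\dot\T=(\dot B,\dot C,\dot\nu)$ such that, $P$-a.s.\ on each $\of0,\tau_n\wedge r_k\gs$,
\[
\dot B=B+\frac1{Z_-}\cdot\la Z,M(h)\ra,\qquad\dot\nu=\frac{M^P_\mu(Z\,|\,\widetilde{\mathcal P})}{Z_-}\cdot\nu,
\]
where $M(h):=X(h)-X_0-B$.
\end{definition}

These are the formulas of \cite[Theorem~3.1]{CG16}. We do not prescribe $\dot B$ and $\dot\nu$ on $\{Z_-=0\}$. Every version of a modified triplet is again a modified triplet. If $U$ and $\dot U$ are corresponding test processes of $\T$ and $\dot\T$, the formulas read
\begin{equation}\label{eq:gir}
\dot U=U-\frac1{Z_-}\cdot\la Z,U\ra\qquad\text{on }\of0,\tau_n\wedge r_k\gs.
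\end{equation}
Girsanov's theorem states that $Z_\rho\cdot P$ solves $\dot\T$ up to $\rho$ whenever $\rho\le\tau_n$ and $E[Z_\rho]=1$.

\begin{definition}
The solution $P$ is \emph{extremal} if any two solutions $Q_1,Q_2$ of $\T$ with $P=(Q_1+Q_2)/2$ agree on every $\cF_{\tau_n}$.
\end{definition}

This property does not depend on the version of $\T$. To locate its failure in time, we call a local $P$-martingale $N$ \emph{orthogonal} if, for some $n$,
\begin{itemize}
\item $N=N^{\tau_n}$, and $N_0$ is integrable with $E[N_0\,|\,X_0]=0$;
\item $[N,U^{\tau_n}]$, or equivalently $NU^{\tau_n}$, is a local martingale for every test process $U$ of $\T$.
\end{itemize}
We define
\begin{equation}\label{eq:sigma}
\sigma:=\operatorname*{ess\,inf}_{N\text{ orthogonal}}\ \inf(t\ge0:N_t\ne0).
\end{equation}
A stopping time $\kappa$ is a \emph{killing time} if there is a bounded martingale $L\ge0$ such that $L-1$ is orthogonal and $L_\infty=0$ on $\{\kappa<\infty\}$. By Lemma~\ref{lem:test}, $L_\infty\cdot P$ is then a solution of $\T$ under which $\kappa=\infty$ a.s.

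\begin{proposition}\label{prop:kill}
\textup{(i)} There are killing times $\kappa_j$, $j\in\mathbb N$, such that $P$-a.s.\ $\sigma=\inf_j\kappa_j$.

\textup{(ii)} $P$ is extremal if and only if $P$-a.s.\ $\sigma=\infty$.
\end{proposition}

The proof is given in Appendix~\ref{app}. Part (ii) is the Jacod--Yor theorem in our setting, cf.\ \cite{JY}, \cite[Theorem~III.4.29]{JS} and, for continuous Hilbert-space-valued martingales, \cite{EK}.

\section{Main Results}\label{sec:main}

\subsection{Solvability of All Versions}
We use the notation of Section~\ref{sec:sep} with $\cG_n=\cF_{\tau_n}$. For an admissible triplet $\T'$, let $\cD(\T')$ be the set of non-negative $(\cF_{\tau_n})$-martingales $D$ with mean one such that $D_n\cdot P$ solves $\T'$ up to $\tau_n$ for every $n$.

\begin{theorem}\label{thm:dual}
Let $\T'$ be admissible. Let $f_1,f_2,\dots$ be bounded functions, each measurable with respect to some $\cF_{\tau_n}$. Then there is a $P$-a.s.\ infinite stopping time $\theta$ such that every solution $Q$ of the version $\T'[\theta]$ satisfies
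\[
E_Q[f_j]\le\sup_{D\in\cD(\T')}D[f_j]\qquad\text{for all }j.
\]
Here $\sup\emptyset=-\infty$. In particular, if $\cD(\T')$ is empty, then $\T'[\theta]$ has no solution.
\end{theorem}

\begin{corollary}\label{cor:all}
Consider the global case on a full space, and let $\T'$ be admissible, for instance a modified triplet of $Z$. The following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] Every version of $\T'$ has a solution.
\item[\textup{(ii)}] The set $\cD(\T')$ is not empty.
\item[\textup{(iii)}] $\T'$ has a solution $Q\ll_{\mathrm{loc}}P$.
\end{enumerate}
\end{corollary}

The proofs rest on the fact that an SMP is a system of bounded linear constraints. Let $\Phi_n$ be the space of bounded $\cF_{\tau_n}$-measurable functions $g$ such that $E_Q[g]=0$ for all solutions $Q$ of $\T'$.

\begin{lemma}\label{lem:linear}
If a probability measure $Q'\ll P$ satisfies $E_{Q'}[g]=0$ for all $g\in\Phi_n$, then $Q'$ solves $\T'$ up to $\tau_n$.
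\end{lemma}

\begin{proof}
We check the assumptions of Lemma~\ref{lem:test} and write $\tau=\tau_n$. The initial law is $\eta$, since $\1_G(X_0)-\eta(G)\in\Phi_n$ for all Borel sets $G$.

Let $K$ be the set on which $\T'$ is not regular up to $\tau$. It belongs to the universal completion of $\cF_\tau$. Indeed, the stopped triplet is $\cF_\tau\otimes\mathcal B(\R_+)$-measurable, and a path is right-continuous if and only if at each time it equals its right limit along the rationals. So the projection theorem applies to the conditions which are imposed for all $t$. For right-continuous paths the variation can be computed along the rationals. We can therefore choose $K_0\subseteq K$ in $\cF_\tau$ with $Q'(K_0)=Q'(K)$. As $K$ is null for every solution, $\1_{K_0}\in\Phi_n$. Hence $Q'(K)=0$.

Consequently, for each test process $U$ of $\T'$, the process $U^\tau$ is $Q'$-a.s.\ c\`adl\`ag, starts at $0$ and has jumps bounded by $b$. For $s<t$ and $F\in\cF_s$ we have
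\[
\1_{F\cap\{s<\tau\}}\big(U^{(m)}_{t\wedge\tau}-U^{(m)}_{s\wedge\tau}\big)\in\Phi_n.
\]
Thus $(U^{(m)})^\tau$ is a $Q'$-martingale for all $m$, and $U^\tau$ is a local $Q'$-martingale.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Let $\cK$ be the set of all $f\in\mathbb L$ for which there is a negligible set $\Lambda$ such that
\begin{equation}\label{eq:cone}
E_Q[f]\le0\quad\text{for every solution $Q$ of $\T'$ with $Q(\Lambda)=0$.}
\end{equation}
In \eqref{eq:cone} we use a bounded representative of $f$ which is measurable for some $\cF_{\tau_n}$. Two such representatives differ on a negligible set. Hence membership in $\cK$ depends only on the $P$-equivalence class, although the measures $Q$ may be singular to $P$.

The set $\cK$ is a convex cone. It contains the non-positive functions and all $\Phi_n$. Let $g_k\in\cK\cap L^\infty(\cF_{\tau_n},P)$ be uniformly bounded and converge a.s.\ to $g$. Choose uniformly bounded $\cF_{\tau_n}$-measurable representatives. The union of their negligible sets and of $\{g_k\not\to g\}$ is negligible. With this union, dominated convergence under each $Q$ gives \eqref{eq:cone} for $g$. So Lemma~\ref{lem:sep} applies to $\cK$.

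Fix $j$ and a rational $c>\sup_{D\in\cD(\T')}D[f_j]$, and suppose that $f_j-c\notin\cK$. Then there is a martingale $D$ with $D[f_j-c]>0$ and $D[g]\le0$ for $g\in\cK$. It is non-negative and non-zero, so we may normalize it to have mean one. It annihilates every $\Phi_n$. By Lemma~\ref{lem:linear} we get $D\in\cD(\T')$, which contradicts $D[f_j]>c$.

Hence $f_j-c\in\cK$ for all such pairs $(j,c)$. It remains to apply Lemma~\ref{lem:block}~(ii) to the union of the corresponding negligible sets.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Theorem~\ref{thm:dual} gives (i) $\Rightarrow$ (ii). For (ii) $\Rightarrow$ (iii), fullness provides a measure which equals $D_n\cdot P$ on $\cF_n$ for every $n$. Assume (iii), and let $D_n$ be the density of $Q$ on $\cF_n$. Then $D_n\cdot P$ solves $\T'$ up to $n$. Being absolutely continuous, it solves every version up to $n$, and so does $Q$.
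\end{proof}

\subsection{The Martingale Property under Extremality}
The SMP carries no information on what happens at or after the lifetime. In the next theorem we therefore assume that $P$-a.s.
\begin{equation}\label{eq:driven}
Z_t=\lim_{n\to\infty}Z_{t\wedge\tau_n}\qquad\text{for all }t\in[0,\infty].
\end{equation}
This is automatic in the global case. It also holds for the extended local martingales of \cite{CG16}. We put $Z^*_t:=\sup(Z_s:s\le t,\ s<\zeta)$.

\begin{theorem}\label{thm:main}
Assume that $P$ is extremal and that \eqref{eq:driven} holds. Then every modified triplet $\dot\T$ of $Z$ has a version $\T^*=\dot\T[\theta]$ with the following properties.
\begin{enumerate}
\item[\textup{(i)}] Every solution $Q$ of $\T^*$ satisfies
\[
E[Z_t]=Q(Z_t^*<\infty)\qquad\text{for all }t\in[0,\infty].
\]
\item[\textup{(ii)}] $Z$ is a uniformly integrable martingale if and only if $\T^*$ has a solution $Q$ with $Q(Z^*_\infty<\infty)=1$.
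\item[\textup{(iii)}] On a full space, $Z$ is a martingale if and only if $\T^*$ has a solution $Q$ with $Q(Z_t^*<\infty)=1$ for all finite $t$.
\item[\textup{(iv)}] In the global case on a full space, $Z$ is a martingale if and only if $\T^*$ has a solution.
\end{enumerate}
Fullness is only used for the ``only if'' parts of \textup{(iii)} and \textup{(iv)}.
\end{theorem}

In (iii) the driver may explode under both measures, as in \cite{MU}. Ruf's example, in which $P$ is the Wiener measure, shows that $\T^*$ cannot be replaced by an arbitrary version. The proof uses the following lemma, which holds for every $P$.

\begin{lemma}\label{lem:comp}
Let $D\in\cD(\dot\T)$ and $n\in\mathbb N$. Then the c\`adl\`ag martingale $V_t:=E[D_n\,|\,\cF_t]$ coincides $P$-a.s.\ with $Z$ on $\of0,\tau_n\gs\cap\of0,\sigma\of$.
\end{lemma}

\begin{proof}
The law of $X_0$ is $\eta$ under both $P$ and $D_n\cdot P$. So the constant process $V_0-1$ is orthogonal, and $V_0=1$ on $\{\sigma>0\}$. Let
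\[
S=S_k:=\tau_n\wedge\inf(t:Z_t\wedge V_t<1/k),\qquad N:=\frac1{V_-}\cdot V^S-\frac1{Z_-}\cdot Z^S.
\]
We claim that $N$ is orthogonal. Let $U$ and $\dot U$ be corresponding test processes. By \eqref{eq:gir}, $\dot U^S=U^S-A$, where $A:=Z_-^{-1}\cdot\la Z,U^S\ra$ is predictable and of finite variation. Let $s_m$ be the times \eqref{eq:trunc} for $\dot U$. The process $\dot U^{S\wedge s_m}$ is a martingale under $D_n\cdot P$, so $V\dot U^{S\wedge s_m}$ is a $P$-martingale. As $\dot U^S$ is $P$-a.s.\ c\`adl\`ag, we have $P$-a.s.\ $s_m\ge S$ for large $m$. Hence $V(U^S-A)$ is a local $P$-martingale. Integration by parts gives $\la V,U^S\ra=V_-\cdot A$. This means $\la N,U^{\tau_n}\ra=0$, as claimed.

Thus $N=0$ on $\of0,\sigma\of$. By the Dol\'eans-Dade formula, $V=Z$ on $\of0,S_k\gs\cap\of0,\sigma\of$ for every $k$. Finally, suppose that $t\le\tau_n$, $t<\sigma$ and $S_k<t$ for all $k$. Then $V_{S_k}=Z_{S_k}\le1/k$ for all $k$. Since $V$ and $Z$ are non-negative supermartingales, $V_t=Z_t=0$.
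\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $I\subseteq[0,\infty]$ be a countable dense set containing $0$, $\infty$ and the discontinuities of the decreasing function $t\mapsto E[Z_t]$. Apply Theorem~\ref{thm:dual} to $\dot\T$ and the functions $\pm f_{t,n,k}$, where
\[
f_{t,n,k}:=\1_{\{\sup_{s\le t\wedge\tau_n}Z_s\le k\}},\qquad t\in I,\quad n,k\in\mathbb N.
\]
This defines $\theta$. Let $Q$ be a solution of $\T^*$. Then $\cD(\dot\T)$ is not empty. By Proposition~\ref{prop:kill}~(ii) and Lemma~\ref{lem:comp}, its only element is $(Z_{\tau_n})_n$. In particular,
\begin{equation}\label{eq:one}
E[Z_{\tau_n}]=1\qquad\text{for all }n.
\end{equation}
So $Z^{\tau_n}$ is a martingale, and
\[
E_Q[f_{t,n,k}]=E[Z_{\tau_n}f_{t,n,k}]=E[Z_{t\wedge\tau_n}f_{t,n,k}].
\]
The last integrand is bounded by $k$. Letting $n\to\infty$ and using \eqref{eq:driven}, we obtain
\[
Q(Z_t^*\le k)=E\big[Z_t\1_{\{Z_t^*\le k\}}\big].
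\]
Since $P$-a.s.\ $Z^*_\infty<\infty$, letting $k\to\infty$ proves (i) for $t\in I$. Both sides of (i) are decreasing in $t$, and the left side is continuous outside $I$. So (i) holds for all $t$.

The ``if'' parts of (ii) and (iii) follow from (i), and that of (iv) from \eqref{eq:one}. For the converses take $Q=Z_\infty\cdot P$ in (ii). In (iii) and (iv) take the measure which equals $Z_t\cdot P$ on every $\cF_t$. By Girsanov's theorem these measures solve every modified triplet. The conditions on $Z^*$ are inherited from $P$.
\end{proof}

\begin{remark}
In the global case, fullness can be removed from (iv) by working on finite horizons: $\theta$ can be chosen such that $Z$ is a martingale if and only if, for every $m\in\mathbb N$, some measure solves $\dot\T[\theta]$ up to $m$.

To see this, apply Theorem~\ref{thm:dual} with lifetime $m$ to get a time $\theta_m$, and let $\theta:=\inf_m\theta_m$. A measure which solves $\dot\T[\theta]$ up to $m$ also solves $\dot\T[\theta_m]$ up to $m$, by Lemma~\ref{lem:block}. The argument for \eqref{eq:one} then gives $E[Z_t]=1$ for $t<m$. Conversely, if $Z$ is a martingale, $Z_m\cdot P$ solves $\dot\T[\theta]$ up to $m$.
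\end{remark}

Since we allow infinite-dimensional drivers, extremality can be achieved without restricting $P$ or $Z$.

\begin{corollary}
Consider the global case and assume that $L^1(\cF,P)$ is separable. Then there is a bounded $\ell^2$-valued martingale $X'$ such that $P$ is extremal for the driver $(X,X')$. With this driver, Theorem~\ref{thm:main} applies to every $Z$.
\end{corollary}

\begin{proof}
Let $(F_k)_{k\ge1}$ be dense in the measure algebra. Put $M^k_t:=P(F_k\,|\,\cF_t)$ and $X':=(2^{-k}M^k)_k$, and use the truncation function $(x,y)\mapsto(h(x),y\1_{\{\|y\|\le1\}})$. Then $M^k-M^k_0$ is a multiple of a test process, and $M_0^k$ is a function of $X'_0$. If $N$ is orthogonal and $\sup_t|N_t|$ is integrable, we obtain $E[N_\infty\1_{F_k}]=E[N_0M_0^k]=0$ for all $k$. Hence $N=0$. By localization, $\sigma=\infty$.
\end{proof}

\subsection{The Exact Scope of the Criterion}
We now determine the laws for which solvability characterizes the martingale property. Recall the time $\sigma$ from \eqref{eq:sigma}.

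\begin{theorem}\label{thm:sharp}
Consider the global case on a full space. The following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] For every $Z$ and every modified triplet $\dot\T$ of $Z$, the process $Z$ is a martingale if and only if all versions of $\dot\T$ have a solution.
\item[\textup{(ii)}] Every non-negative local martingale which equals $1$ on $\of0,\sigma\gs$ is a martingale.
\end{enumerate}
If \textup{(ii)} fails, there are a strict local martingale $Z\ge1/2$ and a measure $Q\ll P$ with bounded density which solves every modified triplet of $Z$.

If $P$-a.s.\ $\tr C_t<\lim_{s\to\infty}\tr C_s$ for all $t$, then \textup{(i)} and \textup{(ii)} hold if and only if $P$ is extremal.
\end{theorem}

\begin{proof}
For a non-negative local martingale $W$ and a stopping time $\rho$, define the restarted process
\[
W^{\la\rho\ra}:=1+\1_{\{\rho<\infty,\,W_\rho>0\}}\frac{W-W^\rho}{W_\rho}.
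\]
It is a non-negative local martingale, it equals $1$ on $\of0,\rho\gs$, and $W=W^\rho\,W^{\la\rho\ra}$.

(ii) $\Rightarrow$ (i). If $Z$ is a martingale, all versions are solvable by fullness and Girsanov's theorem. Conversely, assume that all versions are solvable. Corollary~\ref{cor:all} provides $D\in\cD(\dot\T)$. With $V$ as in Lemma~\ref{lem:comp}, we have
\[
Z_{t\wedge\sigma}\le V_t+Z_{n\wedge\sigma}\qquad\text{for }t\le n.
\]
So $Z^{\sigma\wedge n}$ is of class (D), and $Z^\sigma$ is a martingale. By (ii), $Z^{\la\sigma\ra}$ is a martingale as well. Conditioning on $\cF_{\sigma\wedge t}$ yields $E[Z_t]=E[Z_{\sigma\wedge t}]=1$.

(i) $\Rightarrow$ (ii). Let $W$ be a non-negative local martingale with $W=1$ on $\of0,\sigma\gs$ and $E[W_t]<1$. The process
\[
J_s:=W_{s\wedge t}-E[W_t\,|\,\cF_{s\wedge t}]
\]
is non-negative and right-continuous, and $E[J_\sigma]=1-E[W_t]>0$. By Proposition~\ref{prop:kill}~(i) there is a killing time $\kappa$ with $P(J_\kappa>0)>0$. On $\{J_\kappa>0\}$ we have $\kappa<t$, $W_\kappa>0$ and
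\[
E\big[W^{\la\kappa\ra}_t\,\big|\,\cF_{\kappa\wedge t}\big]=1-J_\kappa/W_\kappa<1.
\]
Therefore $Z:=(1+W^{\la\kappa\ra})/2$ is a strict local martingale. Every modified triplet of $Z$ coincides $P$-a.s.\ with $\T$ on $\of0,\kappa\gs$. Let $L$ be the martingale belonging to $\kappa$. The measure $Q=L_\infty\cdot P$ is a solution of $\T$ with $Q(\kappa=\infty)=1$. So it solves every modified triplet of $Z$, and (i) fails.

We turn to the last claim. If $P$ is extremal, (ii) is trivial. Otherwise $P(\sigma<\infty)>0$. By the assumption on $C$ there are $i$, $t$ and $\delta>0$ such that $M:=(X^c-(X^c)^\sigma)\bullet e_i$ satisfies $p:=P(\la M\ra_t\ge\delta)>0$. Choose $0<\delta_0<\delta_1<\cdots$ increasing to $\delta$ so fast that
\[
\sum_{k\ge0}\big(e^{k+1}P(\delta_k\le\la M\ra_t<\delta)\big)^{1/2}<p.
\]
Let $\varphi:=\sum_k(\delta_{k+1}-\delta_k)^{-1/2}\1_{[\delta_k,\delta_{k+1})}$. Define $W:=\cE(\varphi(\la M\ra)\cdot M)$ as long as $\la M\ra<\delta$, and $W:=0$ afterwards. Since $\int_0^\delta\varphi^2=\infty$, this is a continuous non-negative local martingale. It equals $1$ on $\of0,\sigma\gs$. Until $\la M\ra$ reaches $\delta_{k+1}$, the quadratic variation of $\varphi(\la M\ra)\cdot M$ is at most $k+1$. So $W$ stopped at that time has second moments at most $e^{k+1}$. The Cauchy--Schwarz inequality gives
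\[
E[W_t]=P(\la M\ra_t<\delta_0)+\sum_{k\ge0}E\big[W_t\1_{\{\delta_k\le\la M\ra_t<\delta_{k+1}\}}\big]<(1-p)+p.
\]
Hence (ii) fails.
\end{proof}

\section{A Case Study -- Local Uniqueness on the Skorokhod Space}\label{sec:case}

In this section we consider the global case on the space $\Omega$ of c\`adl\`ag paths in $\bH$. The driver is the coordinate process, $\cF$ is the Borel $\sigma$-field, $\cF^0_t:=\sigma(X_s,s\le t)$ and $\cF_t:=\cF^0_{t+}$. Following \cite[Definition~III.2.37]{JS}, a triplet satisfies \emph{local uniqueness} if, for every $(\cF_t^0)$-stopping time $\rho$, all measures which solve it up to $\rho$ agree on $\cF^0_\rho$.

\begin{theorem}\label{thm:loc}
The following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $P$ is extremal.
\item[\textup{(ii)}] $P$ is the only solution of some version of $\T$.
\item[\textup{(iii)}] Some version of $\T$ satisfies local uniqueness.
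\end{enumerate}
The versions can be taken of the form $\T[\theta]$.
\end{theorem}

\begin{example}
The triplet $(0,\int_0^\cdot\1_{\{X_s\ne0\}}ds,0)$ with $\eta=\delta_0$ is solved by the Wiener measure and by the laws of all Brownian motions which are sticky at the origin. Each of these laws is extremal \cite{CU}. So Theorem~\ref{thm:main} applies to each of them, and each is the locally unique solution of a version of this triplet.
\end{example}

We deduce Theorem~\ref{thm:loc} from the following statement, in which $\pi$ is a version of Knight's prediction process \cite{Knight}. A \emph{local solution} is a pair $(Q,\rho)$, where $\rho$ is a bounded $(\cF_t)$-stopping time and $Q$ solves $\T$ up to $\rho$.

\begin{proposition}\label{prop:kernel}
Let $P$ be extremal. There are a $P$-a.s.\ infinite stopping time $\theta$ and a Markov kernel $\pi$ from $\Omega\times\R_+$ to $\Omega$ with the following properties. Each $\pi_t(\omega,\cdot)$ is concentrated on the paths which agree with $\omega$ on $[0,t]$. For every local solution $(Q,\rho)$ with $Q(\rho\le\theta)=1$,
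\begin{equation}\label{eq:bary}
P(F)=\int\pi_{\rho(\omega)}(\omega,F)\,Q(d\omega),\qquad F\in\cF.
\end{equation}
\end{proposition}

The version in Theorem~\ref{thm:main} depends on $Z$. For the following stochastic exponentials, of the type studied in \cite[Section~3.1.4]{CG16}, one time $\theta$ suffices.

Let $\bH=\R^d$, and let $\T$ be a good version in the sense of \cite[Proposition~II.2.9]{JS}. In particular, $C=c\cdot A$ and $a_t:=\nu(\{t\}\times\R^d)\le1$ identically. Let $\beta$ be a predictable $\R^d$-valued process. Let $Y>0$ be a predictable function such that $\widehat Y_t:=\int Y(t,x)\,\nu(\{t\}\times dx)\le1$ and $\{a=1\}=\{\widehat Y=1\}$. Assume that
\[
R:=(\beta\bullet c\beta)\cdot A+\big(1-\sqrt Y\big)^2*\nu+\sum_{s\le\cdot}\Big(\sqrt{1-a_s}-\sqrt{1-\widehat Y_s}\Big)^2
\]
is $P$-a.s.\ finite-valued. By \cite[Section~III.5]{JS}, with the convention $0/0=0$,
\[
Z(\beta,Y):=\cE\Big(\beta\cdot X^c+\Big(Y-1+\frac{\widehat Y-a}{1-a}\Big)*(\mu-\nu)\Big)
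\]
is a strictly positive local martingale with modified triplet
\[
\T(\beta,Y):=\big(B+c\beta\cdot A+h(Y-1)*\nu,\ C,\ Y\cdot\nu\big).
\]
The first component is set to $\partial$ where an integral does not converge absolutely.

\begin{corollary}\label{cor:univ}
Let $P$ be extremal and let $\theta$ be as in Proposition~\ref{prop:kernel}. For every pair $(\beta,Y)$ as above, $Z(\beta,Y)$ is a martingale if and only if $\T(\beta,Y)$ has a solution under which a.s.\ $\theta=\infty$ and $R$ is finite-valued.
\end{corollary}

\subsection{Proof of Proposition~\ref{prop:kernel}}
Let $\cO^0$ be the $\sigma$-field on $\Omega\times\R_+$ generated by $(\omega,t)\mapsto(X^t(\omega),t)$, where $X^t$ is the stopped path. It is contained in the optional $\sigma$-field. Every c\`adl\`ag $(\cF^0_t)$-adapted process is $\cO^0$-measurable, and so is every predictable process which vanishes at time $0$. We say that a local solution $(Q,\rho)$ \emph{avoids} $\Sigma\in\cO^0$ if $(\omega,\rho(\omega))\notin\Sigma$ for $Q$-a.e.\ $\omega$.

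\medskip\noindent\emph{Step 1: Martingales.}
Let $\cV$ be the set of all $f\in L^\infty(\cF,P)$ with the following property. There are a bounded $\cO^0$-measurable process $M^f$, which is $P$-indistinguishable from the c\`adl\`ag martingale $E[f\,|\,\cF_\cdot]$, and a $P$-evanescent set $\Sigma^f\in\cO^0$ such that
\begin{equation}\label{eq:V}
E_Q[M^f_\rho]=E[f]\quad\text{for every local solution $(Q,\rho)$ which avoids $\Sigma^f$.}
\end{equation}
We claim that the linear space $\cV$ is all of $L^\infty(\cF,P)$.

Suppose that $f_k\in\cV$, $|f_k|\le1$ and $f_k\to f$ a.s. By Doob's inequality we may assume that $M^{f_k}$ converges uniformly $P$-a.s. Let $M^f$ be $\limsup_kM^{f_k}$, truncated at $\pm1$. Let $\Sigma^f$ be the union of the sets $\Sigma^{f_k}$, the sets $\{|M^{f_k}|>1\}$, and the set where $M^{f_k}$ does not converge. Dominated convergence gives \eqref{eq:V}. So Lemma~\ref{lem:sep} applies to $\cV$, with $\cG_n=\cF$.

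The space $\cV$ contains the bounded Borel functions of $X_0$. It also contains $f=\1_F(U_t^{(m)}-U_s^{(m)})$, where $s<t$, $F\in\cF_s$ and $U$ is a test process of $\T$. Indeed, take $\Sigma^f=\emptyset$ and
\[
M^f_r:=\1_F\1_{\{r>s\}}\big(U^{(m)}_{r\wedge t}-U^{(m)}_s\big).
\]
This process is $\cO^0$-measurable, because $U$ is so on $\Omega\times(0,\infty)$, and because $U^S=U\1_{\of0,S\gs}+U_S\1_{\gs S,\infty\of}$ for every stopping time $S$. Property \eqref{eq:V} holds since $(U^{(m)})^\rho$ is a $Q$-martingale.

Now let $\xi\in L^1(P)$ annihilate $\cV$, and put $N:=E[\xi\,|\,\cF_\cdot]$. Then $E[N_0\,|\,X_0]=0$, and all $NU^{(m)}$ are martingales. So $N$ stopped at any integer time is orthogonal. By extremality $\xi=0$, and Lemma~\ref{lem:sep} proves the claim.

\medskip\noindent\emph{Step 2: The kernel.}
Let $\phi:\Omega\to[0,1]$ be a Borel isomorphism, and put $f_q:=\1_{\{\phi\le q\}}$ for rational $q\in[0,1]$. Let $\Sigma_1$ be the union of the sets $\Sigma^{f_q}$ and of the set where $q\mapsto M_t^{f_q}(\omega)$ is not the restriction of a distribution function on $[0,1]$. By Doob's inequality, $\Sigma_1\in\cO^0$ is $P$-evanescent. Outside $\Sigma_1$ define $\pi$ by $\pi_t(\omega,\{\phi\le q\})=M^{f_q}_t(\omega)$. On $\Sigma_1$ let $\pi_t(\omega,\cdot)$ be the Dirac measure at $X^t(\omega)$.

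For every bounded stopping time $S$, the kernel $\pi_S$ is a regular conditional distribution of $P$ given $\cF_S$. The pair $(S,X^S)$ is $\cF_S$-measurable with values in a Polish space. So for $P$-a.e.\ $\omega$ it is $\pi_S(\omega,\cdot)$-a.s.\ equal to its value at $\omega$. By the optional section theorem, the set
\[
\Sigma_2:=\big\{(\omega,t):\pi_t\big(\omega,\{X^t=X^t(\omega)\}\big)<1\big\}\in\cO^0
\]
is $P$-evanescent. We redefine $\pi$ on $\Sigma_2$ as the Dirac measure at $X^t(\omega)$, and put $\Sigma:=\Sigma_1\cup\Sigma_2$. Then $\pi$ has the required concentration property. By \eqref{eq:V}, identity \eqref{eq:bary} holds for every local solution which avoids $\Sigma$.

\medskip\noindent\emph{Step 3: A predictable exceptional set.}
For $t>0$ the stopped path $X^t$ is a Borel function of $t$, of $\Delta X_t$ and of the path stopped just before $t$. The latter is predictable. Hence there is a set $\widetilde\Sigma\in\mathcal P\otimes\mathcal B(\bH)$ such that, for $t>0$,
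\[
(\omega,t)\in\Sigma\quad\Longleftrightarrow\quad(\omega,t,\Delta X_t(\omega))\in\widetilde\Sigma.
\]
Let $a_t:=\sup_k\Delta(\1_{\{\|x\|>1/k\}}*\nu)_t$, with $\infty-\infty:=0$. This process is predictable. For every local solution $(Q,\rho)$ it is $Q$-a.s.\ equal to $\nu(\{t\}\times\bH)$ on $\of0,\rho\gs$. Define the predictable set
\[
\Pi:=\big\{(\omega,t):t>0,\ \1_{\widetilde\Sigma}*\nu_t>0\big\}\cup\big\{(\omega,t):t>0,\ (\omega,t,0)\in\widetilde\Sigma,\ a_t<1\big\}.
\]
The first set is $P$-evanescent because $P$-a.s.\ $\1_{\widetilde\Sigma}*\mu=0$. Let $S$ be a predictable time with graph in the second set. On $\{S<\infty\}$ we have $P(\Delta X_S=0\,|\,\cF_{S-})=1-a_S>0$, and $\Delta X_S=0$ implies $(\omega,S)\in\Sigma$. So $P$-a.s.\ $S=\infty$. By the predictable section theorem, $\Pi$ is $P$-evanescent.

We claim that a local solution $(Q,\rho)$ avoids $\Sigma$ if $\Pi\cap\of0,\rho\gs$ is $Q$-evanescent. There are three cases.
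\begin{itemize}
\item The section of $\Sigma$ at time $0$ is a $P$-null set in $\sigma(X_0)$, so it is $Q$-null. This settles $\{\rho=0\}$.
\item We have $Q$-a.s.\ $\1_{\widetilde\Sigma}*\nu_\rho=0$, and hence $\1_{\widetilde\Sigma}*\mu_\rho=0$. This settles $\{\rho>0,\Delta X_\rho\ne0\}$.
\item On $\{\rho>0,\Delta X_\rho=0\}$ we have $Q$-a.s.\ $a_\rho<1$, because $X$ jumps a.s.\ at all times $t\le\rho$ with $a_t=1$. Hence $(\omega,\rho,0)\notin\widetilde\Sigma$.
\end{itemize}

\medskip\noindent\emph{Step 4: The stopping time.}
For each rational $q\ge0$, the projection of $\Pi\cap\of0,q\gs$ is contained in a $P$-null set $\Lambda_q\in\cF_q$. Put $\theta(\omega):=\inf(q:\omega\in\Lambda_q)$. This is a $P$-a.s.\ infinite stopping time, and $\Pi\subseteq\of\theta,\infty\of$. The set $\Pi\cap\of0,\theta\gs$ is predictable and contained in the graph of $\theta$. It is therefore the graph of a predictable time $\gamma>0$, and $P$-a.s.\ $\gamma=\infty$.

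Let $(Q,\rho)$ be a local solution with $\rho\le n$ and $Q(\rho\le\theta)=1$. By Steps 2 and 3 it suffices to show that $Q(\gamma\le\rho)=0$. Choose stopping times $\gamma_k$ which announce $\gamma$ almost surely under $P+Q$. For each $j$, the set $\Pi\cap\of0,\rho\wedge\gamma_j\gs$ is $Q$-evanescent. So \eqref{eq:bary} holds for the local solution $(Q,\rho\wedge\gamma_j)$.

Since $\{\gamma_k<t\}\in\cF^0_t$, we have $\pi_t(\omega,\{\gamma_k\le n\})=1$ whenever $\gamma_k(\omega)<t\le n$. Consequently,
\[
Q(\gamma_k<\rho\wedge\gamma_j)\le P(\gamma_k\le n).
\]
Letting $j\to\infty$ gives $Q(\gamma\le\rho)\le P(\gamma_k\le n)$. The right side tends to zero as $k\to\infty$. \qed

\subsection{Proofs of Theorem~\ref{thm:loc} and Corollary~\ref{cor:univ}}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
For (iii) $\Rightarrow$ (ii) take $\rho=\infty$. For (ii) $\Rightarrow$ (i), note that solutions $Q_1,Q_2$ with $P=(Q_1+Q_2)/2$ are absolutely continuous with respect to $P$. So they solve every version.

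Assume (i), and let $\theta$ and $\pi$ be as in Proposition~\ref{prop:kernel}. Let $Q$ solve $\T[\theta]$ up to an $(\cF_t^0)$-stopping time $\rho$. By Lemma~\ref{lem:block}, identity \eqref{eq:bary} holds for $(Q,\rho\wedge n)$. If $F\in\cF^0_{\rho\wedge n}$, then $F\cap\{\rho\wedge n=t\}\in\cF^0_t$ for all $t$, and the same is true for $F^c$. The concentration property gives $\pi_{\rho\wedge n}(\cdot,F)=\1_F$, whence $P(F)=Q(F)$. By Galmarino's test, the increasing $\sigma$-fields $\cF^0_{\rho\wedge n}$ generate $\cF_\rho^0=\sigma(X^\rho)$. Thus $Q=P$ on $\cF^0_\rho$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:univ}]
If $Z=Z(\beta,Y)$ is a martingale, the measure with density process $Z$ has the required properties.

Conversely, let $Q$ be a solution as in the statement. Relative to $Q$ and $\T(\beta,Y)$, the pair $(-\beta,1/Y)$ satisfies the conditions imposed on $(\beta,Y)$. The roles of $a$ and $\widehat Y$ are exchanged, and $R$ is unchanged. Hence there is a strictly positive local $Q$-martingale $V$ with modified triplet $\T$.

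Let $(\rho_k)$ be a localizing sequence of bounded stopping times for $V$. By Girsanov's theorem, $Q_k:=V_{\rho_k}\cdot Q$ solves $\T$ up to $\rho_k$. Also $Q_k(\theta=\infty)=1$. For $F\in\cF_t$ we have $\pi_{\rho_k}(\cdot,F)=1$ on $F\cap\{t<\rho_k\}$. Thus \eqref{eq:bary} yields
\[
E_Q\big[V_{\rho_k}\1_{F\cap\{t<\rho_k\}}\big]\le P(F).
\]
Since $V>0$ and $Q$-a.s.\ $\rho_k\to\infty$, we get $Q\ll_{\mathrm{loc}}P$. The densities of $Q$ form an element of $\cD(\T(\beta,Y))$. By Lemma~\ref{lem:comp} they are equal to $Z_n$, so $Z$ is a martingale.
\end{proof}

\appendix
\section{Orthogonal Martingales}\label{app}

In this appendix we prove Proposition~\ref{prop:kill}. We work under $P$ throughout.

\begin{proof}[Proof of part \textup{(i)}]
Let $\kappa^*$ be the essential infimum of all killing times. It is a.s.\ the infimum of countably many of them. If $L$ belongs to a killing time $\kappa$, then $L_\kappa=0$ on $\{\kappa<\infty\}$. Hence $\sigma\le\kappa^*$.

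It remains to show that every orthogonal $N$ vanishes on $\of0,\kappa^*\of$. By localization we may assume that $N\in\mathcal H^1$. We stop $X$ and $\T$ at a time $\tau_n$ with $N=N^{\tau_n}$, and we only consider jump times with graph in $\gs0,\tau_n\gs$. For such a time $S$, put $\cG_S:=\cF_{S-}\vee\sigma(\Delta X_S)$. Jumps at time $\infty$ are zero.

The jump process of a test process $U$ is a function of $\Delta X$ minus the jump process of a predictable c\`adl\`ag process. So $\Delta U_S$ is $\cG_S$-measurable. It vanishes if $S$ is totally inaccessible and $\Delta X_S=0$.

\medskip\noindent\emph{Step 1: Conditionally centred jumps.}
Let $\xi$ be integrable and $\cF_S$-measurable, with $\xi=0$ on $\{S=\infty\}$ and $E[\xi\,|\,\cG_S]=0$. Both $\xi$ and $\xi\Delta U_S$ are centred given $\cF_{S-}$. Hence $\xi\1_{\of S,\infty\of}$ is an orthogonal martingale. We show that it vanishes on $\of0,\kappa^*\of$.

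We have a.s.\ $p:=P(\xi>0\,|\,\cG_S)<1$. The variable
\[
\xi':=\1_{\{p\le1-1/m\}}\frac{p-\1_{\{\xi>0\}}}{1-p}
\]
satisfies the same conditions as $\xi$. It is bounded, it is at least $-1$, and it equals $-1$ on $\{\xi>0,\ p\le1-1/m\}$. With $L=1+\xi'\1_{\of S,\infty\of}$, we see that the restriction of $S$ to this event is a killing time. Letting $m\to\infty$ and repeating the argument for $-\xi$, we get $\kappa^*\le S$ on $\{\xi\ne0\}$.

The same construction at time $0$, with $\sigma(X_0)$ in place of $\cG_S$, gives $\kappa^*=0$ on $\{N_0\ne0\}$.

\medskip\noindent\emph{Step 2: Totally inaccessible jumps at continuity times of $X$.}
Let $S$ be totally inaccessible with $\Delta X_S=0$, and let $\xi$ be integrable and $\cF_S$-measurable. The compensator $A^\xi$ of $\xi\1_{\of S,\infty\of}$ is continuous. So $K^\xi:=\xi\1_{\of S,\infty\of}-A^\xi$ satisfies $[K^\xi,U]=0$ and is orthogonal. We show that it vanishes on $\of0,\kappa^*\of$.

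Write $A$ and $K$ for these processes when $\xi=1$, and put $S_\delta:=\inf(t:A_t\ge\delta)$ for $\delta>0$. The processes
\[
L=1+K^{S_\delta}/\delta\qquad\text{and}\qquad L'=\cE(-K^{S_\delta})
\]
are bounded non-negative martingales of finite variation which jump only at $S$. So $L-1$ and $L'-1$ are orthogonal. We have $L_\infty=0$ on $\{S_\delta<S\}$, and $L'_\infty=0$ on $\{S\le S_\delta,\ S<\infty\}$. Therefore $\kappa^*\le S\wedge S_\delta$ for all $\delta>0$. Thus $\1_{\of S,\infty\of}$ and $A$ vanish on $\of0,\kappa^*\of$. Since $dA^\xi\ll dA$, so does $K^\xi$.

\medskip\noindent\emph{Step 3: The purely discontinuous part of $N$.}
For a Borel set $G$ bounded away from $0$, the process
\begin{equation}\label{eq:jump}
(\Delta N\1_G)*\mu=[N,\1_G*\mu-\1_G*\nu]+[N,\1_G*\nu]
\end{equation}
is a local martingale, by orthogonality and \cite[Proposition~I.4.49]{JS}. We deduce that $E[\Delta N_S\,|\,\cG_S]=0$ in two cases.

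First, let $S$ be predictable. Jumps of local martingales at $S$ are centred given $\cF_{S-}$. Hence $E[\Delta N_S\1_G(\Delta X_S)\,|\,\cF_{S-}]=0$ for $G$ as above and for $G=\bH$. It follows for all Borel sets $G$.

Second, let $S=S_i$ be the $i$-th time at which $\Delta X$ lies in the shell $G_k:=\{2^k\le\|x\|<2^{k+1}\}$, where $k\in\mathbb Z$ and $S_0:=0$. For $G\subseteq G_k$, the process \eqref{eq:jump} stopped at $S_i$ has integrable variation. Let $H$ be bounded and predictable. Integrating $H\1_{\gs S_{i-1},S_i\gs}$ against \eqref{eq:jump} gives $E[H_S\1_G(\Delta X_S)\Delta N_S\1_{\{S<\infty\}}]=0$. This proves the assertion.

Now cover the accessible parts of the jump times of $N$ by disjoint graphs of predictable times, and let $J$ be their union. The jumps of $N$ in $J$ are of the type treated in Step 1. So are the jumps of $N$ at jump times $S$ of $X$ outside $J$, since the event $\{(\omega,S)\notin J\}$ belongs to $\cF_{S-}$. The remaining jumps of $N$ are exhausted by times as in Step 2, with disjoint graphs.

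We have thus split the jumps of $N$ into countably many single jumps. Their compensated processes $N^j$ are orthogonal and vanish on $\of0,\kappa^*\of$. The quadratic variation of $N^d-\sum_{j\le m}N^j$ is the sum of the remaining squared jumps. It tends to zero and is dominated by $[N,N]_\infty$. By Davis' inequality, $N^d=\sum_jN^j$ in $\mathcal H^1$. Hence $N^d$ vanishes on $\of0,\kappa^*\of$. It is also orthogonal, because products with the bounded martingales $U^{(m)}$ converge in $L^1$.

\medskip\noindent\emph{Step 4: The continuous part of $N$.}
By Step 3, $N^c=N-N_0-N^d$ is orthogonal. Let $S:=\inf(t:|N_t^c|\ge\delta)$. The martingales $1\pm(N^c)^S/\delta$ show that the restrictions of $S$ to $\{N^c_S=\mp\delta\}$ are killing times. So $\kappa^*\le S$ for every $\delta>0$, and $N^c=0$ on $\of0,\kappa^*\of$. Altogether, $N=0$ on $\of0,\kappa^*\of$.
\end{proof}

\begin{proof}[Proof of part \textup{(ii)}]
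Suppose that $P(\sigma<\infty)>0$. By part (i) there is a non-zero bounded orthogonal martingale $N=N^{\tau_n}$. For small $\varepsilon>0$, the measures $(1\pm\varepsilon N_\infty)\cdot P$ are solutions of $\T$ by Lemma~\ref{lem:test}. They differ on $\cF_{\tau_n}$, so $P$ is not extremal.

Conversely, let $\sigma=\infty$ a.s.\ and let $P=(Q_1+Q_2)/2$ with solutions $Q_1,Q_2$. The densities of $Q_i$ on the $\sigma$-fields $\cF_{\tau_n}$ form an element of $\cD(\T)$, and $\T$ is a modified triplet of $Z\equiv1$. Lemma~\ref{lem:comp}, whose proof uses only the definition of $\sigma$, shows that these densities equal $1$.
\end{proof}

\end{document}
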